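\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mysec}[2]{\section*{\centering\normalsize\scshape #1. #2}%
\setcounter{section}{#1}\setcounter{theo}{0}}
\newcommand{\note}{\medskip\noindent\emph{Note.} }
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim #1.} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obse}[theo]{Observation}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\begin{center}
{\Large\bf The Grothendieck property of $C(K)$--spaces and
$C^*$--algebras is always quantitative}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}
\small\noindent
{\sc Abstract.}
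We show that a $C(K)$--space or a $C^*$--algebra with the Grothendieck
property has this property quantitatively, with the best possible
constant $1$. The tools are a stabilization argument and the
parallelogram law.

The same ideas answer two more questions. A tensor product of two
non--reflexive Banach spaces is never a Grothendieck space, and
Grothendieck operators need not factor through Grothendieck spaces.
\end{quotation}

\mysec{1}{Introduction}
We settle three questions about Grothendieck spaces, i.e.\ Banach spaces
$X$ for which every weak*--null sequence in $X'$ is weakly null. The first
of the following theorems is our main result.
\begin{quote}
{\bf The quantitative theorem:} Let $X$ be a real or complex
$C(K)$--space, or a $C^*$--algebra. If $X$ is a Grothendieck space, then
every bounded sequence $(f_n)$ in $X'$ satisfies
\[
\sup_{z\in B_{X''}}\limsup_{n,m\to\infty}|z(f_n-f_m)|
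=\sup_{x\in B_X}\limsup_{n,m\to\infty}|f_n(x)-f_m(x)| .
\]

{\bf The tensor product theorem:} If the completion of $X\otimes Y$ under
a reasonable crossnorm, for instance the injective one, is a Grothendieck
space, then $X$ or $Y$ is reflexive.

{\bf The non--factorization theorem:} There is an operator whose adjoint
takes weak*--null sequences to weakly null sequences, but which does not
factor through any Grothendieck space.
\end{quote}

For the background we refer to the survey [9]. Let $\delta_w(f_n)$ and
$\delta_{w^*}(f_n)$ denote the left and the right side of the displayed
equation. Bendov\'a [2] calls $X$ \emph{$c$--Grothendieck} if always
$\delta_w\le c\,\delta_{w^*}$. She proved that $\ell^\infty$ is
$1$--Grothendieck, and she constructed a Grothendieck space for which no
constant $c$ works. Lechner [13] obtained $c=1$ for $C(K)$ when $K$ is
totally disconnected and its clopen sets have the subsequential
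completeness property. Kruli\v sov\'a [12] proved an inequality of a
similar kind for von Neumann algebras. These arguments start from some
completeness of the space, and they left open whether every Grothendieck
$C(K)$--space is $1$--Grothendieck, or even $c$--Grothendieck for some
$c$. Our proof needs no completeness assumption.

For the projective norm the second theorem is due to Gonz\'alez and
Guti\'errez [8]. By Cembranos [3] and Freniche [7], $C(K,Y)$ is not a
Grothendieck space if $K$ is infinite and $Y$ is infinite--dimensional.
Injective products with one reflexive factor are treated in [11]. The case
of two arbitrary non--reflexive factors remained open (cf.\ [9,
Chapter~5]). The third theorem concerns the \emph{Grothendieck operators}
(see [6], [9]), which are defined by the condition on the adjoint stated
there. It shows that the factorization theorem for weakly compact
operators [4] has no analogue for them.

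The method comes from Behrends' proof of the Josefson--Nissenzweig theorem
([1, sections 5 and 6], which is related to the work of Hagler and Johnson
[10]). He first makes a number attached to sequences constant by a diagonal
argument. He then uses the parallelogram law to show that certain
functionals tend to zero pointwise. We stabilize a least squares distance.
The errors of approximation then give a weak*--null sequence, and in a
Grothendieck space this forces the distance to vanish. The number
$\delta_w$ also occurs in [1], in the quantitative version of Rosenthal's
$\ell^1$--theorem.

The stabilization argument is isolated in {\it section 2}. In {\it section
3} it leads to an approximation theorem valid in all Grothendieck spaces,
and {\it section 4} derives the quantitative theorem from this. {\it
Section 5} treats tensor products by means of the Rademacher sequences and
Banach limits of [1]. A second stabilization gives the non--factorization
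theorem in {\it section 6}.

\mysec{2}{A stabilization lemma}
The following lemma is the diagonal argument of [1, section 6, claim 1] in
abstract form.

\begin{lemma}
Let $\preceq$ be a reflexive and transitive relation on a nonempty set $P$
such that every sequence $p_1\succeq p_2\succeq\ldots$ has a lower bound.
Let $\varphi:P\to[0,\infty)$ satisfy $\varphi(q)\le\varphi(p)$ whenever
$q\preceq p$. Then there is a $p$ such that $\varphi(q)=\varphi(p)$ for
all $q\preceq p$.
\end{lemma}

\begin{proof}
Start with any $p_1$, and choose $p_{k+1}\preceq p_k$ with
$\varphi(p_{k+1})\le\inf_{q\preceq p_k}\varphi(q)+1/k$. Let $p$ be a lower
bound of the $p_k$. For $q\preceq p$ and every $k$ we have
$\varphi(q)\le\varphi(p)\le\varphi(p_{k+1})\le\varphi(q)+1/k$.
\end{proof}

The basic example is the family of infinite subsets of $\N$, where
$N\preceq M$ means that $N\setminus M$ is finite. We also record some known
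facts. Throughout, primes denote dual spaces and dual operators, and the
star is reserved for the involution.

\begin{obse}\mbox{}
\begin{enumerate}
\item Quotients of Grothendieck spaces, in particular complemented
subspaces, are Grothendieck spaces. The space $c_0$ is not one.
\item Every non--reflexive Grothendieck space contains an isomorphic copy
of $\ell^1$ ([8, Proposition 1]).
\item If $V:Z\to W$ is a Grothendieck operator and $S$ is an operator from
$W$ into a separable space, then $SV$ is weakly compact. Indeed, bounded
sequences in the dual of a separable space have weak*--convergent
subsequences, so $V'S'$ is weakly compact.
\item Passing from a complex space to the underlying real space, and from
$f_n$ to $\operatorname{Re}f_n$, changes neither the Grothendieck property
nor the numbers $\delta_w$ and $\delta_{w^*}$. For the latter, multiply $x$
or $z$ by a suitable scalar of modulus one.
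\end{enumerate}
\end{obse}

In view of (iv), all Banach spaces in sections 3 and 4 are regarded as real
spaces. In sections 5 and 6 the scalars may be real or complex.

\mysec{3}{The quantitative theorem: preparations}
Let $T:X\to H$ be an operator into a Hilbert space. For $v\in H$ we write
$T'v$ for the functional $x\mapsto\langle Tx,v\rangle$. For $z\in X''$ the
vector $T''z\in H$ is determined by $\langle T''z,v\rangle=z(T'v)$. It can
always be approximated by vectors $Tx$. The next theorem tells us when one
$x$ can serve for infinitely many operators at once.

\begin{theo}
For a Banach space $X$ and $z\in X''$ the following are equivalent.
\begin{enumerate}
\item $z(f_n)\to0$ for every weak*--null sequence $(f_n)$ in $X'$.
\item For every bounded sequence of operators $T_n:X\to H_n$ into Hilbert
spaces there is an infinite $M\subset\N$ such that
\[
\inf_{x\in X}\ \limsup_{n\in M}\|T_n''z-T_nx\|=0 .
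\]
\end{enumerate}
In particular, $X$ is a Grothendieck space iff {\rm(ii)} holds for all
$z\in X''$.
\end{theo}

\begin{proof}
If (i) fails, there is a weak*--null sequence with $\inf_n|z(f_n)|>0$. Then
(ii) fails for $H_n=\R$ and $T_n=f_n$.

Now assume (i). We may suppose that $\|T_n\|\le1$. Put $h_n:=T_n''z$ and
\[
\varphi(M):=\inf_{x\in X}\ \limsup_{n\in M}\|h_n-T_nx\|^2 .
\]
By 2.1 there are an infinite $M$ and a $d\ge0$ such that $\varphi(N)=d$ for
all infinite $N\subset M$. We have to show that $d=0$. From now on $n$ runs
through $M$.

Since no subsequence does better than $M$, we have
\begin{equation}
\liminf_n\|h_n-T_nx\|^2\ge d\qquad\text{for every }x\in X.
\end{equation}
Choose $x_1,x_2,\ldots\in X$ such that the errors $u_{n,j}:=h_n-T_nx_j$
satisfy
\begin{equation}
\limsup_n\|u_{n,j}\|^2\le d+j^{-2}.
\end{equation}

\claim{1} For $i\le j$ and $x\in X$,
\[
\limsup_n\|u_{n,i}-u_{n,j}\|\le\frac2i,\qquad
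\limsup_n|\langle T_nx,u_{n,i}\rangle|\le\frac{\|x\|}{i}.
\]

\noindent\emph{Proof of claim 1.} By the parallelogram law,
\[
\|u_{n,i}-u_{n,j}\|^2=2\|u_{n,i}\|^2+2\|u_{n,j}\|^2
-4\Bigl\|h_n-T_n\frac{x_i+x_j}{2}\Bigr\|^2 .
\]
By (1) and (2) the upper limit of the right side is at most
$2i^{-2}+2j^{-2}\le4i^{-2}$. For the second estimate let $\|x\|=1$.
Expanding $\|u_{n,i}\mp T_nx/i\|^2$ gives
\[
\pm\frac2i\langle T_nx,u_{n,i}\rangle
\le\|u_{n,i}\|^2+i^{-2}-\|h_n-T_n(x_i\pm x/i)\|^2 .
\]
Again by (1) and (2), the upper limit of the right side is at most
$2i^{-2}$. This proves the claim.

\medskip
By (1), (2) and claim 1 we can choose $n_1<n_2<\ldots$ in $M$ such that the
vectors $v_j:=u_{n_j,j}$ satisfy
\begin{equation}
\bigl|\|v_j\|^2-d\bigr|\le\frac2j,\qquad
\|v_j-u_{n_j,i}\|\le\frac3i\quad\text{for }i=1,\ldots,j .
\end{equation}

\claim{2} The functionals $f_j:=T_{n_j}'v_j$ form a weak*--null sequence.

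\medskip\noindent\emph{Proof of claim 2.} Fix $x$ and $i$. For $j\ge i$ we
get from (3) that
\[
|f_j(x)|\le|\langle T_{n_j}x,u_{n_j,i}\rangle|+\frac3i\|x\| .
\]
Claim 1 yields $\limsup_j|f_j(x)|\le4\|x\|/i$, and $i$ was arbitrary.

\medskip
Now we use (i). For fixed $i$,
\[
\langle u_{n_j,i},v_j\rangle=z(f_j)-f_j(x_i)\longrightarrow0
\qquad(j\to\infty).
\]
On the other hand, (3) shows that
$\|v_j\|^2\le\langle u_{n_j,i},v_j\rangle+3\|v_j\|/i$ for $j\ge i$. In the
limit we obtain $d\le3\sqrt d/i$ for every $i$, so $d=0$.
\end{proof}

\note The theorem gives no bound for the norms of the approximating vectors
$x$. We will obtain such a bound by a nonlinear correction.

\mysec{4}{The quantitative theorem}
The proof works for the following class of spaces.

\begin{defi}
A closed real subspace $X$ of a $C^*$--algebra $A$ is \emph{closed under
cubes} if $aa^*a\in X$ for every $a\in X$.
\end{defi}

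Examples are the $C^*$--algebras themselves, their self--adjoint parts (so
all real $C(K)$--spaces), and ternary rings of operators.

Let $A$ act on the Hilbert space $H$ of its universal representation. We
use the following standard facts ([18, Chapter III]). The bidual $A''$ is
the weak operator closure of $A$. Every functional $f$ on $A$ has the form
$\langle\,\cdot\,\xi,\eta\rangle$ with $\|\xi\|\le1$ and
$\|\eta\|\le\|f\|$, and this formula also describes the action of $A''$ on
$f$. Thus the weak*--topology of $A''$ is the weak operator topology.

We identify $X''$ with the weak*--closure of $X$ in $A''$. By the
Hahn--Banach theorem, for every $f\in X'$ there are $\xi,\eta\in H$ with
\begin{equation}
z(f)=\operatorname{Re}\langle z\xi,\eta\rangle\quad(z\in X''),\qquad
\|\xi\|\le1,\quad\|\eta\|\le\|f\| .
\end{equation}

\begin{lemma}
Let $X$ be closed under cubes, and let $h$ be a continuous real function on
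$[0,\|a\|^2]$. If $a\in X$ then $a\,h(a^*a)\in X$. If $a\in X''$ then
$a\,h(a^*a)\in X''$.
\end{lemma}

\begin{proof}
Let $a,b\in X$. The polynomial $t\mapsto(a+tb)(a+tb)^*(a+tb)$, $t\in\R$,
takes its values in $X$. Hence its linear coefficient
$aa^*b+ab^*a+ba^*a$ lies in $X$. For $b=a(a^*a)^k$ this coefficient is
$3a(a^*a)^{k+1}$. By induction all $a(a^*a)^k$ belong to $X$, and the
Weierstrass theorem gives the first assertion.

For the second it suffices to show that $X''$ is closed under cubes. The
ball $B_{X''}$ is the weak operator closure of $B_X$. Since $B_X$ is
convex, this is also its closure in the strong* operator topology ([18,
Theorem II.2.6]). The map $a\mapsto aa^*a$ is strong*--continuous on
bounded sets, so it maps $B_{X''}$ into itself.
\end{proof}

The next result is a version of Kaplansky's density theorem in which the
approximation is uniform along a subsequence. The function $\psi$ and the
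identity (5) are taken from the usual proof of Kaplansky's theorem.

\begin{theo}
Let $X\subset A$ be a Grothendieck space which is closed under cubes. For
every $z\in B_{X''}$ and every bounded sequence $(\xi_n)$ in $H$ there is
an infinite $M\subset\N$ such that
\[
\inf_{b\in B_X}\ \limsup_{n\in M}\|(b-z)\xi_n\|=0 .
\]
\end{theo}

\begin{proof}
For an operator $a$ on $H$ put
\[
\psi(a):=2a(1+a^*a)^{-1}=2(1+aa^*)^{-1}a .
\]
We have $\psi(a)^*\psi(a)=4a^*a(1+a^*a)^{-2}\le1$. Together with 4.2 this
shows that $\psi$ maps all of $X$ into $B_X$.

Let $h(t):=(1+\sqrt{1-t})^{-1}$ for $0\le t\le1$, and put
$w:=z\,h(z^*z)$. Then $w\in X''$ by 4.2. Since $1+t\,h(t)^2=2h(t)$, we have
$\psi(w)=z$. For $a\in X$ it follows that
\begin{align}
\psi(a)-z
&=2(1+aa^*)^{-1}\bigl[a(1+w^*w)-(1+aa^*)w\bigr](1+w^*w)^{-1}\notag\\
&=2(1+aa^*)^{-1}(a-w)(1+w^*w)^{-1}-\tfrac12\,\psi(a)(a-w)^*z .
\end{align}

Put $\eta_n:=(1+w^*w)^{-1}\xi_n$ and $\zeta_n:=z\xi_n$. Regard $H\oplus H$
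as a real Hilbert space, and define a bounded sequence of real linear
operators by
\[
T_n:X\to H\oplus H,\qquad T_na:=(a\eta_n,\,a^*\zeta_n).
\]
The same formula defines a weak*--to--weak continuous map on $X''$. Hence
$T_n''w=(w\eta_n,w^*\zeta_n)$, and (5) gives
\[
\|(\psi(a)-z)\xi_n\|
\le2\|(a-w)\eta_n\|+\tfrac12\|(a-w)^*\zeta_n\|
\le3\|T_na-T_n''w\| .
\]
Apply 3.1 to $w$ and $(T_n)$, and take $b=\psi(a)$.
\end{proof}

\begin{theo}
Every Grothendieck space which is closed under cubes in some
$C^*$--algebra is $1$--Grothendieck.
\end{theo}

\begin{proof}
Let $X$ be such a space, $\|f_n\|\le C$ and $z\in B_{X''}$. Put
$s:=\limsup_{n,m}|z(f_n-f_m)|$. Choose $n_k,m_k\to\infty$ such that the
functionals $g_k:=f_{n_k}-f_{m_k}$ satisfy $|z(g_k)|\to s$. Represent $g_k$
as in (4) by vectors with $\|\xi_k\|\le1$ and $\|\eta_k\|\le2C$.

Given $\eps>0$, theorem 4.3 provides a $b\in B_X$ with
$\|(b-z)\xi_k\|\le\eps$ for infinitely many $k$. For these $k$ we have
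$|g_k(b)-z(g_k)|\le2C\eps$. Therefore $\delta_{w^*}(f_n)\ge s-2C\eps$. As
$\eps$ and $z$ were arbitrary, $\delta_{w^*}(f_n)\ge\delta_w(f_n)$.
\end{proof}

The inequality $\delta_{w^*}\le\delta_w$ is trivial, so the quantitative
theorem is proved. It applies, for instance, to Talagrand's $C(K)$--space
without a quotient $\ell^\infty$ ([19], under the continuum hypothesis).
By Pfitzner's theorem [14] it also applies to all von Neumann algebras. In
the commutative case we can add a condition resembling Lusin's theorem.

\begin{coro}
For a compact space $K$ the following are equivalent.
\begin{enumerate}
\item $C(K)$ is a Grothendieck space.
\item $C(K)$ is $1$--Grothendieck.
\item For every Borel set $B\subset K$, every sequence $(\nu_n)$ of Radon
probability measures and every $\eps>0$ there is a continuous
$g:K\to[0,1]$ such that $\int|g-1_B|\,d\nu_n<\eps$ for infinitely many $n$.
\end{enumerate}
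\end{coro}

\begin{proof}
(i) implies (ii) by 4.4, and the converse is clear. To get (iii) from (i),
apply 3.1 to $z=1_B$ and the natural maps $T_n:C(K)\to L^2(\nu_n)$. Then
truncate the approximating function at $0$ and $1$.

Assume (iii), and let $(\mu_n)$ be a weak*--null sequence of measures.
Suppose that $\inf_n|\mu_n(B)|>0$ for some Borel set $B$, after passing to
a subsequence. Then (iii), applied to $\nu_n=|\mu_n|/\|\mu_n\|$ and a small
$\eps$, gives a continuous $g$ with $\mu_n(g)\not\to0$, which is
impossible. So $(\mu_n)$ is bounded and tends to zero on every Borel set,
and hence it is weakly null.
\end{proof}

\note The assumption on cubes cannot be dropped, even for closed
sublattices of $C(K)$--spaces. For $c>1$ give $\ell^\infty$ the equivalent
norm $\max\{\sup|x_n|,\,c\limsup|x_n|\}$. This is an $M$--space with the
Grothendieck property. The coordinate functionals have
$\delta_{w^*}\le2/c$. They have $\delta_w=2$, because the norm of $c_0$ has
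not been changed. Our argument also does not cover $H^\infty$, which is not
closed under cubes.

\mysec{5}{Tensor products}
As in [1, section 5], let $L$ be a Banach limit, and let
$\lambda_k\in\ell^\infty$ be the periodic sequence in which $2^{k-1}$
entries $+1$ alternate with $2^{k-1}$ entries $-1$. For a finite set
$A\subset\N$ put $\lambda_A:=\prod_{k\in A}\lambda_k$, and for a sequence
$t$ of signs put $t_A:=\prod_{k\in A}t_k$. A Banach limit assigns to a
periodic sequence its mean. Thus $L(\lambda_A\lambda_B)$ is $1$ for $A=B$
and $0$ otherwise.

\begin{lemma}
Let $(x_k)$ be a bounded sequence in $X$ such that
\begin{equation}
\Bigl\|\sum a_kx_k\Bigr\|\ge\sum|a_k|
\end{equation}
for all finitely supported scalar sequences $(a_k)$. Then there are
$f_A\in X'$, indexed by the finite subsets of $\N$, with the following
properties.
\begin{enumerate}
\item $f_A(x_k)=1$ if $A=\{k\}$, and $f_A(x_k)=0$ otherwise.
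\item For $t\in\{-1,1\}^N$ the functional
$F_t:=\sum_{A\subset\{1,\ldots,N\}}t_Af_A$ has norm at most $1$.
\item $\sum_A|f_A(x)|^2\le\|x\|^2$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (6) and the Hahn--Banach theorem, applied in each coordinate, there is
an operator $J:X\to\ell^\infty$ with $\|J\|\le1$ and $Jx_k=\lambda_k$. Put
$f_A(x):=L(\lambda_A\cdot Jx)$. Then (i) holds. We have
$F_t(x)=L(p\cdot Jx)$, where $p=\prod_{k\le N}(1+t_k\lambda_k)$. Since
$p\ge0$ and $L(p)=1$, the positivity of $L$ gives (ii). Finally, Parseval's
identity on $\{-1,1\}^N$ yields
\[
\sum_{A\subset\{1,\ldots,N\}}|f_A(x)|^2=2^{-N}\sum_t|F_t(x)|^2\le\|x\|^2 .
\qedhere
\]
\end{proof}

A \emph{reasonable crossnorm} on $X\otimes Y$ is a norm $\alpha$ lying
between the injective norm $\eps$ and the projective norm. We denote the
completion by $X\hat\otimes_\alpha Y$. The forms $B_s$ in the next proof
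are convolutions on the group $\{-1,1\}^\N$. Plebanek, Rondo\v s and Sobota
[15] have used convolutions on compact groups in a similar way to find
complemented subspaces of spaces $C(K_1\times K_2)$.

\begin{theo}
If $X$ and $Y$ both contain $\ell^1$, then $c_0$ is a quotient of
$X\hat\otimes_\alpha Y$ for every reasonable crossnorm $\alpha$.
\end{theo}

\begin{proof}
Choose bounded sequences $(x_k)$ in $X$ and $(y_k)$ in $Y$ with (6). Let
$f_A,F_t\in X'$ and $g_A,G_t\in Y'$ be the functionals provided by 5.1. For
$s\in\{-1,1\}^\N$ define
\[
B_s(x\otimes y):=\sum_As_Af_A(x)g_A(y).
\]
The series converges absolutely by 5.1(iii). Hence $B_s$ is a linear
functional on $X\otimes Y$, and $s\mapsto B_s(u)$ is continuous for every
$u\in X\otimes Y$. The partial sum over $A\subset\{1,\ldots,N\}$ equals
\[
2^{-N}\sum_{t\in\{-1,1\}^N}F_t(x)\,G_{st}(y),
\qquad st:=(s_1t_1,\ldots,s_Nt_N).
\]
This is an average of products of functionals of norm at most $1$.
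Consequently $|B_s(u)|\le\eps(u)\le\alpha(u)$. So $B_s$ extends to
$X\hat\otimes_\alpha Y$, and $s\mapsto B_s(u)$ is continuous for all $u$ in
the completion. By 5.1(i), $B_s(x_k\otimes y_k)=s_k$.

Let $D_1,D_2,\ldots$ enumerate the finite subsets of $\N$. Define $s^{(n)}$
by $s^{(n)}_k=-1$ if $n\in D_k$ and $s^{(n)}_k=1$ otherwise. Then $s^{(n)}$
converges pointwise to $\mathbf 1=(1,1,\ldots)$. Therefore
\[
Su:=\tfrac12\bigl(B_{\mathbf 1}(u)-B_{s^{(n)}}(u)\bigr)_n
\]
defines an operator $S:X\hat\otimes_\alpha Y\to c_0$. It maps the bounded
sequence $(x_k\otimes y_k)$ onto the sequence of indicator functions
$1_{D_k}$. The closed absolutely convex hull of these functions contains
$\frac14B_{c_0}$. Thus the closure of the image of the unit ball contains a
ball, and $S$ is onto.
\end{proof}

\begin{proof}[Proof of the tensor product theorem]
Suppose that $X\hat\otimes_\alpha Y$ is a Grothendieck space and that
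neither factor is reflexive. Both factors are isometric to complemented
subspaces of $X\hat\otimes_\alpha Y$. By 2.2(i) and 2.2(ii) both contain
$\ell^1$. Then $c_0$ is a quotient by 5.2, contrary to 2.2(i).
\end{proof}

With the approximation property we obtain a complete description. The
sufficiency of the condition is known [11].

\begin{coro}
Let $X$ and $Y$ be nonzero spaces with the approximation property. Then
$X\hat\otimes_\eps Y$ is a Grothendieck space iff, possibly after
interchanging the factors, $X$ is a Grothendieck space, $Y$ is reflexive,
and every operator $X'\to Y$ is compact.
\end{coro}

\begin{proof}
By the preceding proof we may assume that $X$ is a Grothendieck space and
$Y$ is reflexive. Then $Y'$ has the approximation property and the
Radon--Nikod\'ym property. Hence the dual of $X\hat\otimes_\eps Y$ is the
projective product of $X'$ and $Y'$ ([16, Theorem 5.33]), and its bidual is
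the space of all operators $X'\to Y$.

If all these operators are compact, the elements $z\otimes y$ with
$z\in X''$ and $y\in Y$ span a norm dense subspace of the bidual. A
weak*--null sequence tends to zero at each of them, because $X$ is a
Grothendieck space. So it is weakly null.

If $T:X'\to Y$ is not compact, there is a weakly null sequence $(g_n)$ in
$Y'$ with $\inf\|T'g_n\|>0$. Choose $f_n\in B_{X'}$ with
$\inf|g_n(Tf_n)|>0$. Then $(f_n\otimes g_n)$ is weak*--null but not weakly
null.
\end{proof}

\mysec{6}{The non--factorization theorem}
Let $E$ be the $c_0$--sum of the spaces $\ell^1_n$, $n\in\N$. Its bidual
$E''$ is the $\ell^\infty$--sum of the same spaces. We write the elements
of both as arrays $y=(y_{n,i})_{1\le i\le n}$, with norm
$\sup_n\sum_i|y_{n,i}|$. The coordinate functionals on $E$ are denoted by
$e'_{n,i}$, and $\kappa:E\to E''$ is the inclusion.

If an operator factors through a Grothendieck space, then both factors are
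Grothendieck operators. So the following statement contains the
non--factorization theorem.

\begin{theo}
The inclusion $\kappa$ is a Grothendieck operator. If $U:E\to Z$ and
$V:Z\to E''$ are Grothendieck operators, then $\|\kappa-VU\|\ge1$.
\end{theo}

\begin{proof}
Let $(F_k)$ be weak*--null in $E'''$. We show that even
$\|\kappa'F_k\|\to0$. The $F_k$ tend to zero uniformly on the unit ball of
every finite--dimensional subspace. If the assertion were false we could
therefore pass to a subsequence and find $y^k\in B_E$, supported on
disjoint sets of rows, with $\inf_k|F_k(y^k)|>0$. The coordinatewise sum
$Rt:=\sum t_ky^k$ defines an operator $R:\ell^\infty\to E''$, and $(R'F_k)$
is weak*--null. Phillips' lemma ([5, Chapter VII]) states that every
weak*--null sequence $(\mu_k)$ in $(\ell^\infty)'$ satisfies
$\sum_j|\mu_k(e_j)|\to0$. This contradicts $(R'F_k)(e_k)=F_k(y^k)$.

Now let $U$ be a Grothendieck operator and $\rho:=\|\kappa-VU\|<1$. We will
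show that $V$ is not a Grothendieck operator. Define $f_{n,i}\in Z'$ by
$f_{n,i}(z):=(Vz)_{n,i}$. Then
\begin{equation}
\|U'f_{n,i}-e'_{n,i}\|\le\rho .
\end{equation}

By a \emph{system} we mean a family $p=(I_n)_{n\in M}$, where $M\subset\N$
is infinite, $\emptyset\ne I_n\subset\{1,\ldots,n\}$, and
$|I_n|\to\infty$. We write $(J_n)_{n\in N}\preceq(I_n)_{n\in M}$ if
$n\in M$ and $J_n\subset I_n$ for all but finitely many $n\in N$. Put
\[
\varphi(p):=\sup_{z\in B_Z}\ \limsup_{n\in M}\ \max_{i\in I_n}|f_{n,i}(z)| .
\]

\claim{1} There are a system $p$ and a $\delta>0$ such that
$\varphi(q)=\delta$ for every $q\preceq p$.

\medskip\noindent\emph{Proof of claim 1.} Let the systems
$p_k=(I^k_n)_{n\in M^k}$ be decreasing. Choose $n_1<n_2<\ldots$ such that
$|I^k_{n_k}|\ge k$, and such that $n_k\in M^j$ and
$I^k_{n_k}\subset I^j_{n_k}$ for all $j\le k$. The sets $I^k_{n_k}$ form a
lower bound of the $p_k$. As $\varphi$ is monotone, 2.1 provides a system
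$p=(I_n)_{n\in M}$ below which $\varphi$ has a constant value $\delta$.

Suppose that $\delta=0$, and pick $i(n)\in I_n$ for $n\in M$. Then
$(f_{n,i(n)})_{n\in M}$ is weak*--null, so $(U'f_{n,i(n)})_{n\in M}$ is
weakly null. Let $y\in B_{E''}$ have the entry $1$ at the places $(n,i(n))$
and $0$ elsewhere. By (7), $|y(U'f_{n,i(n)})|\ge1-\rho$ for all $n\in M$, a
contradiction.

\claim{2} There are infinite sets $M\supset M_1\supset M_2\supset\ldots$,
vectors $z_j\in B_Z$ and indices $i_j(n)\in I_n$ for $n\in M_j$ such that,
for $n\in M_j$, the indices $i_1(n),\ldots,i_j(n)$ are distinct and
\[
|f_{n,i_j(n)}(z_j)|\ge\delta/2 .
\]

\noindent\emph{Proof of claim 2.} Put $M_0:=M$, and suppose that $j-1$
steps have been made. Restrict $p$ to $M_{j-1}$, remove
$i_1(n),\ldots,i_{j-1}(n)$ from $I_n$, and discard the finitely many $n$
for which nothing is left. This gives a system $q\preceq p$. The equation
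$\varphi(q)=\delta$ provides $z_j$, $M_j$ and the indices $i_j(n)$.

\medskip
Let $\mathcal U$ be a free ultrafilter containing all $M_j$. For $y\in E''$
put
\[
(Sy)_j:=\lim_{n\to\mathcal U}y_{n,i_j(n)} .
\]
Since the indices are distinct, $\sum_j|(Sy)_j|\le\|y\|$. Thus $S$ is an
operator from $E''$ to $\ell^1$. By claim 2 the $j$'th coordinate of
$SVz_j$ has modulus at least $\delta/2$. Hence $SV$ is not compact, and by
Schur's theorem it is not weakly compact. According to 2.2(iii), $V$ is not
a Grothendieck operator.
\end{proof}

\note In the terminology of [17], the ideal of Grothendieck operators is
therefore not idempotent. It is not even the closure of its square.

\begin{center}
{\sc References}
\end{center}
\begingroup
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\begin{enumerate}
\item Behrends, E.: New proofs of Rosenthal's $\ell^1$--theorem and the
Josefson--Nissenzweig theorem\\
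Bull. Polish Acad. Sci. Math. 43, 1995, 283--295.
\item Bendov\'a, H.: Quantitative Grothendieck property\\
J. Math. Anal. Appl. 412, 2014, 1097--1104.
\item Cembranos, P.: $C(K,E)$ contains a complemented copy of $c_0$\\
Proc. Amer. Math. Soc. 91, 1984, 556--558.
\item Davis, W.J., Figiel, T., Johnson, W.B. and Pe\l czy\'nski, A.:
Factoring weakly compact operators\\
J. Funct. Anal. 17, 1974, 311--327.
\item Diestel, J.: Sequences and Series in Banach Spaces\\
Springer--Verlag, New York, 1984.
\item Doma\'nski, P., Lindstr\"om, M. and Schl\"uchtermann, G.:
Grothendieck operators on tensor products\\
Proc. Amer. Math. Soc. 125, 1997, 2285--2291.
\item Freniche, F.J.: Barrelledness of the space of vector valued and
simple functions\\
Math. Ann. 267, 1984, 479--486.
\item Gonz\'alez, M. and Guti\'errez, J.M.: Polynomial Grothendieck
properties\\
Glasgow Math. J. 37, 1995, 211--219; arXiv:math/9404214.
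\item Gonz\'alez, M. and Kania, T.: Grothendieck spaces: the landscape and
perspectives\\
Jpn. J. Math. 16, 2021, 247--313; arXiv:2102.03838.
\item Hagler, J. and Johnson, W.B.: On Banach spaces whose dual balls are
not weak* sequentially compact\\
Israel J. Math. 28, 1977, 325--330.
\item Ji, D., Xue, X. and Bu, Q.: The Grothendieck property for injective
tensor products of Banach spaces\\
Czechoslovak Math. J. 60, 2010, 1153--1159.
\item Kruli\v sov\'a, H.: $C^*$--algebras have a quantitative version of
Pe\l czy\'nski's property (V)\\
Czechoslovak Math. J. 67, 2017, 937--951; arXiv:1605.04900.
\item Lechner, J.: 1--Grothendieck $C(K)$ spaces\\
J. Math. Anal. Appl. 446, 2017, 1362--1371; arXiv:1511.02202.
\item Pfitzner, H.: Weak compactness in the dual of a $C^*$--algebra is
determined commutatively\\
Math. Ann. 298, 1994, 349--371.
\item Plebanek, G., Rondo\v s, J. and Sobota, D.: Complemented subspaces of
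Banach spaces $C(K\times L)$\\
arXiv preprint, 2024.
\item Ryan, R.A.: Introduction to Tensor Products of Banach Spaces\\
Springer--Verlag, London, 2002.
\item Pietsch, A.: Operator Ideals\\
North--Holland, Amsterdam, 1980.
\item Takesaki, M.: Theory of Operator Algebras I\\
Springer--Verlag, New York, 1979.
\item Talagrand, M.: Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de
Grothendieck\\
Israel J. Math. 37, 1980, 181--191.
\end{enumerate}
\endgroup

\end{document}
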